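\documentclass{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\rk}{\operatorname{rk}}

\title{The transition matrix between the Specht and $\mathfrak{sl}_3$ web bases is Bruhat unitriangular but not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible symmetric group representation of shape $(n,n,n)$ has a Specht basis and a basis of reduced $\mathfrak{sl}_3$ webs. Russell and Tymoczko showed that the transition matrix between them is unitriangular for the shadow containment order, and they made three conjectures aimed at locating further zeros. The matrix has also been conjectured to be nonnegative, as it is for $\mathfrak{sl}_2$.

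In this paper, we settle all four conjectures. We prove that the smallest partial order for which the matrix is unitriangular is Bruhat order on standard tableaux. It follows that the two conjectures about rank are true and that the conjecture about the tableau order fails for every $n\geq 3$. We then disprove nonnegativity by finding Littlewood--Richardson coefficients in the matrix with a minus sign. In fact, the least and greatest entries are $-e^{\Theta(n^2)}$ and $e^{\Theta(n^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

A web is a planar diagram for an invariant tensor. Kuperberg proved that the reduced $\mathfrak{sl}_3$ webs with a given boundary form a basis of the corresponding invariant space \cite{Ku}. When the boundary consists of $3n$ sources, permuting tensor factors makes this space the irreducible $S_{3n}$-representation of shape $(n,n,n)$ \cite{PPR}. It therefore has two bases indexed by the standard Young tableaux of that shape: the reduced webs $w_T$ and the Specht vectors $v_T$. We study the integers $c_{U,T}$ defined by
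\[
\phi(v_T)=\sum_{U\in SYT(n,n,n)} c_{U,T}\,w_U,
\]
where $\phi$ is the equivariant isomorphism that matches the two vectors indexed by the column-filled tableau.

The analogous matrix for $\mathfrak{sl}_2$ is well understood. Russell and Tymoczko showed that it is unitriangular for the tableau partial order $\prec_T$, which is a weak order \cite{RT1}. Rhoades showed that it is nonnegative \cite{Rh}, Im and Zhu determined its nonzero entries \cite{IZ}, and Hwang, Jang, and Oh found permutations counted by the entries \cite{HJO}.

Less is known for $\mathfrak{sl}_3$. Russell and Tymoczko proved unitriangularity for the shadow containment order $\prec_S$, which has more relations than $\prec_T$ \cite[Theorem 6.11]{RT2}. They conjectured that $\prec_T$ suffices, and they made two further conjectures about its rank function \cite[Conjectures 6.13--6.15]{RT2}. Rhoades reported computational evidence that the entries are nonnegative \cite{Rh}. Zhu, who attributes this positivity conjecture to Russell and Tymoczko, introduced an intermediate basis as an approach to it \cite{Zh}. The web basis is known to differ from the dual canonical and Kazhdan--Lusztig bases \cite{KK,HRT}, and Goertzen, Lacabanne, Tubbenhauer, and Vaz recently used webs exhibiting this difference to produce exponentially large $\mu$-coefficients \cite{GLTV}. Those comparisons do not determine the signs of the $c_{U,T}$.

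Our first result identifies the best possible order. Write $\leq$ for Bruhat order on standard tableaux, also called dominance order (Definition \ref{def:bruhat}).

\begin{maintheorem}
We have $c_{T,T}=1$, and $c_{U,T}=0$ unless $U\leq T$. If $T$ covers $U$ then $c_{U,T}=1$. Hence a total order makes the transition matrix upper unitriangular if and only if it extends Bruhat order.
\end{maintheorem}

This is Theorem \ref{thm:bruhat}. Bruhat order lies between $\prec_T$ and $\prec_S$, strictly so when $n\geq4$. In Corollary \ref{cor:conj} we deduce that both rank conjectures hold and that the tableau order conjecture is false for all $n\geq 3$. The vanishing statement is a version of Kuperberg's cut-weight argument. It is close to the leading-term results of \cite{KK,BM} and to the comparison of webs with the Satake basis in \cite{FKK}. The computation at covers is what shows that no smaller order works.

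Our second result, which takes most of the work, disproves the positivity conjecture and determines the scale of its failure.

\begin{maintheorem}
There are constants $0<a<b$ such that for all sufficiently large $n$,
\[
-e^{bn^2}\leq \min_{U,T} c_{U,T}\leq -e^{an^2}
\qquad\text{and}\qquad
e^{an^2}\leq \max_{U,T} c_{U,T}\leq e^{bn^2}.
\]
Moreover, for all sufficiently large $n$ the Specht vector of the row-filled tableau has a negative web coefficient.
\end{maintheorem}

This combines Theorems \ref{thm:negative} and \ref{thm:size}. No change of signs in the two bases removes the negative entries (Remark \ref{rem:signs}). The proof is asymptotic and does not identify the first $n$ at which they occur.

The paper is organized as follows. Section \ref{sec:webs} recalls webs, tableaux, and their invariants, and Section \ref{sec:order} proves the first theorem. Section \ref{sec:honey} studies the triangular honeycomb web. Its edge colorings generalize the puzzles of Knutson, Tao, and Woodward \cite{KTW}, a connection that comes from work of Knutson and Zinn-Justin \cite{KZ} (see also \cite{GG}). We consider a sum of coefficients of the honeycomb that depends on $3j$ boundary positions. This sum is $O(n^{3j})$ for generic positions, but on one hyperplane it is a Littlewood--Richardson coefficient, which can have order $n^{\binom{j-1}{2}}$. Section \ref{sec:triangle} shows that when the input vectors lie in three coordinate planes, every reduced web either vanishes or is a product of linear factors and a honeycomb. In Section \ref{sec:negative} this gives a recursion in which the Littlewood--Richardson coefficient is the dominant term and has a minus sign. We end with two open questions.

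\section{Webs, tableaux, and invariants}\label{sec:webs}

This section fixes our conventions, which agree with those of \cite{RT2}.

\subsection{Webs and tableaux}

\begin{definition}
A \emph{web} is an oriented plane graph in a disk, possibly with circle components, whose boundary vertices are univalent, whose internal vertices are trivalent, and whose vertices are all sources or sinks. It is \emph{reduced} if it has no circles and each internal face has at least six sides.
\end{definition}

By Euler's formula, every component of a reduced web meets the boundary. We number boundary vertices counterclockwise, or from left to right when the web is drawn above a horizontal line.

A \emph{word} is a sequence $y=y_1\cdots y_{3n}$ with $n$ copies of each of $1,2,3$. Let $N_c(y,i)$ be the number of copies of $c$ among its first $i$ letters. We identify a standard tableau with the word whose $i$th letter is the row containing $i$. Thus a word is standard when $N_1\geq N_2\geq N_3$ for every $i$. The column-filled tableau is $T_0=(123)^n$ and the row-filled tableau is $1^n2^n3^n$.

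The \emph{$M$-diagram} of $T$ consists of two noncrossing matchings drawn with semicircles. The \emph{left arcs} join each $1$ to a later $2$, and the \emph{right arcs} join each $2$ to a later $3$. Orient every arc toward its $2$. At each $2$, join the two arcs to a new sink and join that sink to the boundary. Replace each crossing by an \emph{H}, namely a sink on the two incoming strands joined to a source on the two outgoing strands. The result is $w_T$, and $T\mapsto w_T$ is a bijection onto the reduced webs with $3n$ boundary vertices, all sources \cite{KK,Ty}.

The two orders of \cite{RT2} have simple descriptions in terms of words. The \emph{tableau order} $\prec_T$ is generated by replacing adjacent letters $ba$ with $ab$, where $a<b$. Its rank function is $\rk(T)=\ell(T)-\ell(T_0)$, where $\ell(y)$ counts the pairs $i<k$ with $y_i<y_k$. The depth of $w_T$ between boundary vertices $i$ and $i+1$ is $N_1(T,i)-N_3(T,i)$, and the \emph{shadow containment order} $\prec_S$ compares these depths for all $i$.

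\subsection{Invariants}

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{C}^3$. A \emph{coloring} of a web assigns $1$, $2$, or $3$ to each edge so that all three colors appear at each internal vertex. Its sign is the product over internal vertices of the signs $\varepsilon_{abc}$ of the colors read counterclockwise. Given a vector at each boundary source and a covector at each boundary sink, multiply this sign by the coordinates of the inputs selected by the boundary colors. Summing over colorings gives a multilinear $SL_3$-invariant $[w]$.

If the legs of an H have colors $a,b,d,c$ in counterclockwise order, with $a,b$ at the sink, then the H contributes
\begin{equation}\label{eq:H}
\sum_m\varepsilon_{abm}\varepsilon_{mdc}=\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd}.
\end{equation}
So a crossing is the sum of an H and two parallel strands. It follows that a circle is $3$, a bigon is $-2$, and a square is the sum of its two smoothings. These are the relations of \cite{RT2}. By \cite{Ku}, the map $w\mapsto[w]$ identifies web space with the space of invariants (see also \cite{FP}), and the simple transposition $s_i$ acts by exchanging two inputs.

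Let $\Delta_T$ be the product, over the columns $(p,q,t)$ of $T$, of the determinant of the $p$th, $q$th, and $t$th inputs. Then $\Delta_{T_0}=[w_{T_0}]$. Since $v_{\sigma T_0}=\sigma v_{T_0}$ for each permutation $\sigma$, equivariance gives
\begin{equation}\label{eq:expand}
\Delta_T=\sum_U c_{U,T}[w_U].
\end{equation}
Concatenating two standard words multiplies their products of determinants and places their webs side by side. Therefore
\begin{equation}\label{eq:concat}
c_{UU',TT'}=c_{U,T}\,c_{U',T'}.
\end{equation}
For an invariant $G$ and a word $y$, we write $G(y)=G(e_{y_1},\dots,e_{y_{3n}})$.

\section{A partial order on webs coming from Bruhat order}\label{sec:order}

In this section, we describe the covers in Bruhat order and evaluate webs on words. We then prove the first main theorem and resolve the three conjectures of \cite{RT2}.

\begin{definition}\label{def:bruhat}
For words $y$ and $z$, write $y\leq z$ if $N_1(y,i)\leq N_1(z,i)$ and $N_3(y,i)\geq N_3(z,i)$ for all $i$. \emph{Bruhat order} on standard tableaux is the restriction of $\leq$ to standard words.
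\end{definition}

On the set of all words, $\leq$ is the reverse of the usual Bruhat order on a parabolic quotient of $S_{3n}$. It is graded by $\ell$, and a cover exchanges two letters $a<b$ that have no letter from $[a,b]$ between them \cite[Chapter 2]{BB}. In other words, the covers replace a consecutive subword in one of the following ways, where $m\geq0$:
\begin{equation}\label{eq:covers}
2\,3^m\,1\longrightarrow 1\,3^m\,2,\qquad
3\,1^m\,2\longrightarrow 2\,1^m\,3,\qquad
3\,1\longrightarrow 1\,3.
\end{equation}

\begin{example}\label{ex:orders}
From the definitions, $U\prec_T T$ implies $U<T$, which implies $U\prec_S T$. Neither converse holds. The standard words $112231323<112132323$ have ranks differing by one but do not differ by an adjacent exchange, so they are incomparable in $\prec_T$. Also $123111222333\prec_S111222123333$, but the first word has more $1$s among its first six letters. Appending copies of $123$ extends these examples to all $n\geq3$ and $n\geq 4$, respectively.
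\end{example}

The next lemma is an instance of the chain property of Bj\"orner and Wachs \cite{BW}. We include a direct proof.

\begin{lemma}\label{lem:chain}
If $T$ covers $U$ among standard words, then $T$ is obtained from $U$ by one of the moves \eqref{eq:covers}.
\end{lemma}

\begin{proof}
It suffices to find a standard word $y\leq T$ obtained from $U$ by one move. Choose any word $y\leq T$ obtained in this way, and suppose it is not standard. The third move preserves standardness. The first two are interchanged by reversing words and exchanging $1$ with $3$, which preserves both the order and standardness. So assume the move is the first one, in positions $p,\dots,q$.

This move raises $N_1$ and lowers $N_2$ by one at the indices $p\leq i<q$. On that range $N_2(U,i)-N_3(U,i)$ starts positive and strictly decreases. Hence $m\geq1$ and this difference is zero at $i=q-1$. For this $i$, put $f=N_1(T,i)-N_1(U,i)$ and $g=N_3(U,i)-N_3(T,i)$. We have $f\geq1$ because $y\leq T$, and
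\[
0\leq N_2(T,i)-N_3(T,i)=2g-f.
\]
Thus $g\geq1$. Applying the third move to $U$ in positions $q-1,q$ therefore gives a standard word that is at most $T$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $T$ be standard and let $y$ be a word.
\begin{enumerate}
\item If $[w_T](y)\neq0$ or $\Delta_T(y)\neq0$, then $y\leq T$.
\item Suppose that $y$ and $T$ have their $3$s in the same positions, or their $1$s in the same positions. Then $[w_T](y)=\prod\varepsilon_{y_py_qy_t}$, where the product is over the triples for which $(p,q)$ is a left arc and $(q,t)$ is a right arc. In particular $[w_T](T)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta_T(y)\neq 0$, then $y$ puts each letter once in each column of $T$. Exactly $N_1(T,i)$ columns meet $\{1,\dots,i\}$, and exactly $N_3(T,i)$ are contained in it. Thus $y\leq T$.

Now take a coloring of $w_T$ with boundary colors $y$. Draw $w_T$ by modifying the $M$-diagram in very small disks, and take a vertical line between $i$ and $i+1$ that misses these disks. Put $\lambda_c=N_c(T,i)$. The line meets $\lambda_1-\lambda_2$ left arcs, directed rightward, and $\lambda_2-\lambda_3$ right arcs, directed leftward. Suppose $\alpha_c$ of the former and $\beta_c$ of the latter have color $c$ there. For each $c$, the number $N_c(y,i)-\alpha_c+\beta_c$ counts internal sinks minus internal sources to the left of the line. Summing over $c$ shows that this common value is $\lambda_2$, so
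\[
N_c(y,i)=\lambda_2+\alpha_c-\beta_c.
\]
Hence $N_1(y,i)\leq\lambda_1$ and $N_3(y,i)\geq\lambda_3$, proving (1).

If the $3$s of $y$ and $T$ agree, the second inequality is an equality on every such line. This forces every edge along a right arc, and no edge along a left arc, to have color $3$. The second term of \eqref{eq:H} then vanishes at each crossing. So each arc has a single color, each H contributes $1$, and the remaining vertices give the stated product. If the $1$s agree, use the first inequality in the same way.
\end{proof}

\begin{corollary}\label{cor:support}
Let $G=\sum a_U[w_U]$ and let $z$ be a word. If $G(y)=0$ for all $y\not\leq z$, then $a_U=0$ for all $U\not\leq z$.
\end{corollary}

\begin{proof}
If $U$ is maximal among the tableaux with $a_U\neq0$, then $G(U)=a_U$ by Lemma \ref{lem:support}. So $U\leq z$.
\end{proof}

\begin{theorem}\label{thm:bruhat}
We have $c_{T,T}=1$, and $c_{U,T}=0$ unless $U\leq T$. If $T$ covers $U$ in Bruhat order, then $c_{U,T}=1$. Thus Bruhat order is the transitive closure of the relation $c_{U,T}\neq0$.
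\end{theorem}

\begin{proof}
The vanishing follows from Lemma \ref{lem:support} and Corollary \ref{cor:support}. Evaluating \eqref{eq:expand} at $T$ gives $c_{T,T}=1$. If $T$ covers $U$, evaluating at $U$ gives
\[
c_{U,T}=\Delta_T(U)-[w_T](U).
\]
By Lemma \ref{lem:chain}, the word $U$ comes from $T$ by exchanging letters $a<b$ in positions $p<q$, with neither letter occurring in between. If $p$ and $q$ were both in column $k$ of $T$, then the $k$th $b$ of $U$ would precede its $k$th $a$, and $U$ would not be standard. So they are in different columns, and $\Delta_T(U)=0$.

For the first two moves in \eqref{eq:covers}, the pair $(p,q)$ is an arc of the $M$-diagram of $T$, and Lemma \ref{lem:support}(2) gives $[w_T](U)=-1$. For the third, the arcs leaving $p$ and $q=p+1$ cross each other before meeting any other arc. Then $p$ and $q$ are adjacent to the same sink, so $[w_T](U)=-[w_T](T)=-1$.
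\end{proof}

The three parts of the next corollary decide Conjectures 6.13, 6.14, and 6.15 of \cite{RT2}, in that order.

\begin{corollary}\label{cor:conj}
\leavevmode
\begin{enumerate}
\item For every $n\geq3$ there are $U$ and $T$, incomparable in the tableau order, with $c_{U,T}=1$.
\item If $c_{U,T}\neq0$ and $U\neq T$, then $\rk(U)<\rk(T)$.
\item If $w_U$ has nonzero coefficient in $s_i\cdot w_T$, then $\rk(U)\leq\rk(T)+1$. If also $U\preceq_S T$, then $\rk(U)\leq\rk(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first pair in Example \ref{ex:orders} is a Bruhat cover, which gives (1). Part (2) holds because $\ell$ is strictly increasing for $\leq$.

For (3), let $T^+\geq T$ be the standard word obtained by putting the $i$th and $(i+1)$st letters of $T$ in weakly increasing order. Every word $y$ satisfies
\[
N_1(y,i)\leq\min\{N_1(y,i-1)+1,\,N_1(y,i+1)\},\qquad
N_3(y,i)\geq\max\{N_3(y,i-1),\,N_3(y,i+1)-1\},
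\]
and equality holds for $T^+$. So the set of words $y\leq T^+$ is stable under $s_i$. Lemma \ref{lem:support} and Corollary \ref{cor:support} now give $U\leq T^+$. Thus $\rk(U)\leq\rk(T)$ unless $U=T^+\neq T$. In that case $\rk(U)=\rk(T)+1$, and $w_U$ has greater depth than $w_T$ between $i$ and $i+1$.
\end{proof}

\section{Honeycomb webs}\label{sec:honey}

We now turn to the signs of the entries. This section studies one family of webs. We first constrain their colorings, then exhibit large coefficients, and finally show that certain sums of coefficients are small.

\subsection{Colorings of the honeycomb}

Let $\triangle_r$ be an upward equilateral triangle of side $r$, divided into $r^2$ unit triangles. Number its sides $1,2,3$ counterclockwise. From now on, sides and colors are read modulo $3$. A \emph{site} $(s,p)$ is the unit edge in \emph{position} $p$ on side $s$, where positions run counterclockwise from $0$ to $r-1$.

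\begin{definition}
The \emph{honeycomb} $H_r$ is the web dual to $\triangle_r$, with a sink in each upward unit triangle, a source in each downward one, and a boundary source at each site. Let $F_r$ be the polynomial obtained by evaluating $[H_r]$ with the vector
\begin{equation}\label{eq:vectors}
e_s+x_{s,p}\,e_{s+1}
\end{equation}
at the site $(s,p)$. We set $F_0=1$. For a set $P$ of sites, we write $x^P=\prod_{(s,p)\in P}x_{s,p}$.
\end{definition}

\begin{example}
Writing $a_p,b_p,c_p$ for $x_{1,p},x_{2,p},x_{3,p}$, we have $F_1=1+a_0b_0c_0$ and
\[
F_2=1+a_1b_0c_0+a_0b_1c_0+a_0b_0c_1-a_0b_0c_0+a_0a_1b_0b_1c_0c_1.
\]
\end{example}

We view a coloring of $H_r$ as a coloring of the unit edges of $\triangle_r$. An edge has \emph{type} $s$ if it is parallel to side $s$. Its \emph{charge} is its color minus its type modulo $3$, written $0$, $+$, or $-$, and it is \emph{charged} if this is nonzero. The types $1,2,3$ occur counterclockwise around every unit triangle, so there are three kinds of colored triangle.
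\begin{itemize}
\item A \emph{blank} triangle has charges $000$ and sign $1$.
\item A \emph{branch} triangle has charges ${+}{+}{+}$ or ${-}{-}{-}$ and sign $1$.
\item A \emph{straight} triangle has charges $+,-,0$ on its edges of types $s,s+1,s+2$ for some $s$, and sign $-1$.
\end{itemize}
The coefficient of $x^P$ in $F_r$ is the signed number of colorings with charge $+$ on $P$ and charge $0$ on the other sites. The next lemma uses the discrete Green's theorem arguments familiar from puzzles \cite{KTW}.

\begin{lemma}\label{lem:balance}
Consider a coloring of $H_r$ with $k_\pm$ sites of charge $\pm$ and $b_\pm$ branch triangles of charge $\pm$. Let $k=k_++k_-$, and let $\Sigma$ be the sum of the positions of the charged sites.
\begin{enumerate}
\item We have $\Sigma=\frac r3(k_++2k_-)+\frac12(b_+-b_--k)$.
\item We have $b_++b_-\leq k^2$. Hence $\left|\Sigma-\frac r3(k_++2k_-)\right|\leq k^2$.
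\item If $k_-=0$, then each side has the same number $j$ of charged sites, $b_++b_-=j^2$, and the coloring has sign $(-1)^{b_-}$.
\item The coloring is determined by its boundary charges and the locations and charges of its branch triangles.
\end{enumerate}
In particular, the only coloring with no charged site is the one in which every triangle is blank.
\end{lemma}

\begin{proof}
Let $t_s$ be the distance from side $s$, scaled so that $t_1+t_2+t_3=r$. Give an edge of type $s$ the weight $t_{s-1}-r/3$ if its charge is $+$, the weight $r/3-t_{s+1}$ if its charge is $-$, and the weight $0$ otherwise, always evaluating at its midpoint. The midpoints of the two charged edges of a straight triangle have the same coordinate $t_{s+2}$, so their weights cancel. Around a branch triangle of charge $\pm$, the weights sum to $\pm\frac12$ if it points upward and to $\mp\frac12$ if it points downward. Adding over upward triangles and subtracting over downward ones, we find that the boundary weights sum to $\frac12(b_+-b_-)$. A site in position $p$ has weight $p+\frac12-\frac r3$ if its charge is $+$ and $p+\frac12-\frac{2r}3$ if its charge is $-$. This proves (1).

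Let $\omega=e^{2\pi i/3}$, and place $\triangle_r$ in $\mathbb{C}$ so that side $s$ has direction $\omega^s$. Orient each edge of type $s$ in this direction, and assign it the increment $\omega^{s-1}$, $-\omega^{s+1}$, or $0$ according as its charge is $+$, $-$, or $0$. The increments sum to zero around each triangle, so they are the increments of a piecewise affine map $g\colon\triangle_r\to\mathbb{C}$. This map is an orientation-preserving isometry on branch triangles and is degenerate on all others. Hence $g(\partial\triangle_r)$ encloses signed area $\frac{\sqrt3}{4}(b_++b_-)$. It is a closed curve of length $k$, so this area is at most $k^2/4$. This proves (2).

If $k_-=0$, the curve consists of three segments in the directions $1,\omega,\omega^2$. It is therefore an equilateral triangle, which gives the first two claims of (3). Each edge of charge $-$ now lies in two triangles, so the number of straight triangles plus $3b_-$ is even. This gives the sign.

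Finally, the type and charge of one charged edge determine the coloring of a straight triangle. Straight triangles that share a charged edge have uncharged edges of the same type. A maximal chain of them thus runs along one row of $\triangle_r$, and it ends at the boundary or at a branch triangle. Following the chains from their ends recovers every charged edge, which proves (4).
\end{proof}

\subsection{Large coefficients}

A \emph{hive} of size $j$ is a real function on the vertices of $\triangle_j$ such that, in every rhombus made of two unit triangles, the sum at the obtuse vertices is at least the sum at the acute vertices. Its successive differences along side $s$, read counterclockwise, form a weakly decreasing sequence $\nu^s=(\nu^s_1,\dots,\nu^s_j)$. For instance, minus the squared distance from a corner is an integer hive in which every rhombus inequality has slack $1$. Note that $\triangle_j$ has $\binom{j-1}{2}$ interior vertices.

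\begin{proposition}\label{prop:LR}
Let $f$ be an integer hive of size $j$ with boundary differences $\nu^1,\nu^2,\nu^3$. Choose integers $m_1,m_2,m_3$ that differ by at most one and have sum $r-j$. Suppose that the numbers
\[
p_{s,i}=m_s+\nu^s_i+j-i
\]
lie in $[0,r-1]$, and let $P$ be the set of the $3j$ sites $(s,p_{s,i})$. Then the coefficient of $x^P$ in $F_r$ is the number of integer hives that agree with $f$ on the boundary. Every monomial of degree $3j$ whose positions have a larger sum has coefficient zero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:balance}, a coloring that contributes to a monomial of degree $3j$ has
\[
\Sigma=rj+\tfrac12j(j-3)-b_-.
\]
The positions in $P$ sum to $j(r-j)+3\binom j2=rj+\frac12j(j-3)$. This proves the last claim. It also shows that the colorings contributing to $x^P$ have $b_-=0$ and sign $1$.

In such a coloring, erase the edges of charge $-$ and write $1$ for $+$. We obtain a tiling by triangles labeled $000$, triangles labeled $111$, and rhombi whose edges are labeled $1$ clockwise of an obtuse angle and $0$ clockwise of an acute angle. This is a bijection onto the puzzles of \cite{KTW} whose boundary $1$s are at $P$.

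By \cite[Theorem 1]{KTW}, the number of these puzzles is the intersection number of three Schubert classes on $\mathrm{Gr}(j,r)$, indexed by the partitions $\lambda^s_i=p_{s,i}-(j-i)=m_s+\nu^s_i$. This Littlewood--Richardson coefficient is the multiplicity of $\det^{r-j}$ in the $GL_j$-module $V_{\lambda^1}\otimes V_{\lambda^2}\otimes V_{\lambda^3}$, so it equals $\dim(V_{\nu^1}\otimes V_{\nu^2}\otimes V_{\nu^3})^{GL_j}$. By the hive rule \cite{KT,Bu}, that dimension is the number of integer hives with these boundary differences and a fixed value at one corner.
\end{proof}

\subsection{Small sums of coefficients}

\begin{definition}\label{def:h}
Let $P$ be a set of sites of $\triangle_r$, and introduce a variable $z_{s,q}$ for each $(s,q)\in P$. Let $h_r(P)$ be the coefficient of $z^P=\prod_{(s,q)\in P}z_{s,q}$ in $F_r$ after the substitution
\begin{equation}\label{eq:steps}
x_{s,p}=\sum_{(s,q)\in P,\ q\leq p}z_{s,q}.
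\end{equation}
We call $P$ \emph{$r$-generic} if, for every nonempty $Q\subseteq P$, the sum of the positions in $Q$ has distance greater than $|Q|^2$ from $\frac r3\mathbb{Z}$.
\end{definition}

Equivalently, $h_r(P)$ is a sum of coefficients of $F_r$, with one term for each way to move the sites of $P$ weakly forward along their sides to distinct sites. For the set $P$ of Proposition \ref{prop:LR}, only the term $x^P$ survives. For generic sets the terms largely cancel.

\begin{lemma}\label{lem:generic}
For each $k$ there is a constant $C_k$ such that $|h_r(P)|\leq C_kr^k$ for every $r\geq1$ and every $r$-generic set $P$ of $k$ sites.
\end{lemma}

\begin{proof}
View $[H_r]$ as a linear form on $(\mathbb{C}^3)^{\otimes3r}$, and let $\Omega$ be the tensor with $e_s$ at every site of side $s$. For a $3\times3$ matrix $X$, let $X^{s,p}$ be the sum of the actions of $X$ on the factors $(s,q)$ with $q\geq p$. Operators on different sides commute, and
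\begin{equation}\label{eq:comm}
[X^{s,p},Y^{s,q}]=[X,Y]^{s,\max(p,q)}.
\end{equation}
Let $E_{ab}$ be the matrix unit sending $e_b$ to $e_a$. Then $h_r(P)=[H_r]\bigl(\prod_{(s,p)\in P}E_{s+1,s}^{s,p}\,\Omega\bigr)$.

Call a product $X_1\cdots X_l$ \emph{admissible} if each $X_i$ has the form $E_{a_ib_i}^{s_i,p_i}$ and the sites $(s_i,p_i)$ with $p_i\neq0$ are distinct elements of $P$. Its \emph{value} is $[H_r](X_1\cdots X_l\Omega)$. We show by induction on $l$ that the value is $O(r^l)$, with a constant depending only on $l$. For $l=0$ it is $1$ by Lemma \ref{lem:balance}. By \eqref{eq:comm}, exchanging adjacent factors changes an admissible product by a signed sum of at most two admissible products of length $l-1$. So we may reorder the factors freely. There are three cases.

\emph{Case 1: some factor $E_{ab}^{s,p}$ has $b\neq s$ or $a=b$.} Move it to the right end. There it kills $\Omega$ or multiplies $\Omega$ by $r-p$, and induction applies.

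\emph{Case 2: some factor is $E_{as}^{s,0}$ with $a\neq s$.} Move it to the right end. It acts on $\Omega$ in the same way as $D=\sum_tE_{as}^{t,0}$, because $e_s$ occurs only on side $s$. Replace it by $D$ and move $D$ to the left end. The commutators are again bounded signed sums of admissible products of length $l-1$. The remaining term vanishes because $[H_r]$ is $\mathfrak{sl}_3$-invariant.

\emph{Case 3: every factor is $X_i=E_{a_is_i}^{s_i,p_i}$ with $a_i\neq s_i$ and $p_i\neq0$.} Put $Y_i=E_{a_is_i}^{s_i,0}$. The tensor $X_1\cdots X_l\Omega$ is a sum of basis tensors with exactly $l$ charged sites, the $i$th having charge $a_i-s_i$ and position at least $p_i$. The tensor $\prod_i(Y_i-X_i)\Omega$ is the analogous sum in which the $i$th position is less than $p_i$. All of these basis tensors have the same value of $\tau=\frac r3(k_++2k_-)$, and genericity gives $|\sum p_i-\tau|>l^2$.

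If $\sum p_i>\tau+l^2$, then $[H_r]$ kills the first tensor by Lemma \ref{lem:balance}(2), and we are done. Otherwise it kills the second. Expanding $\prod_i(Y_i-X_i)$ then expresses our value as a signed sum of $2^l-1$ values covered by Case 2.
\end{proof}

\section{Webs in a triangle}\label{sec:triangle}

In this section, we draw each web $w_U$ in a triangle with boundary vertex $(s-1)n+p+1$ at the site $(s,p)$. We evaluate it on the vectors \eqref{eq:vectors} and call the resulting polynomial its \emph{restriction}. We show that every restriction can be expressed in terms of the $F_r$.

For a face $K$ of a web, let $v(K)$ be the number of angles of $K$ at internal vertices. If the web lies in a triangle, with no boundary vertex at a corner, call $K$ \emph{short} if $v(K)\leq2$ and $K$ meets the boundary in a single segment containing no corner. The following classification is known \cite{FS,DS}. We prove it in the form we need.

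\begin{lemma}\label{lem:classify}
A reduced web in a triangle with no short face is a disjoint union of single edges joining different sides and at most one honeycomb. The honeycomb may have either orientation, and its three sides are attached to the three sides of the triangle.
\end{lemma}

\begin{proof}
For a connected web that meets the boundary, Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_{K\text{ internal}}(6-v(K))+\sum_{K\text{ on the boundary}}(3-v(K))=6.
\end{equation}
Suppose our web is connected. The claim is clear for a single edge, so assume there is an internal vertex. Only faces containing a corner can contribute positively to \eqref{eq:euler}, and each contributes at most $2$. So there are three such faces, each with $v=1$, the other boundary faces have $v=3$, and the internal faces are hexagons. The dual complex, built from unit equilateral triangles, is then a flat disk whose boundary is straight except for three angles of $60^\circ$. It is therefore some $\triangle_r$.

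Now suppose the web is disconnected. At least two components have cyclically consecutive boundary vertices. All but one of the faces of such a component are faces of the whole web. If the component has an internal vertex, then \eqref{eq:euler} shows that at least two of these shared faces contain corners. There are only three corners, so one of the two components is a single edge. The face it cuts off is not short and so contains a corner. Deleting the edge thus creates no short face, and by induction the rest of the web has the stated form. If both ends of the deleted edge were on one side, all other components would be attached to that side between its ends. This is impossible, since each of them meets at least two sides.
\end{proof}

\begin{definition}
On each side $s$, choose a noncrossing partial matching $M_s$ of $\{0,\dots,n-1\}$ with no unmatched position beneath an arc, and an initial segment $I_s$ of the unmatched positions. The associated \emph{cup polynomial} is $B=B_1B_2B_3$, where
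\[
B_s=\prod_{\{p<q\}\in M_s}(x_{s,q}-x_{s,p})\prod_{p\in I_s}x_{s,p}.
\]
We say $B$ has \emph{level} $j$ if each $B_s$ has degree $j$. In that case, put
\[
r(B)=\max\{0,\ n-3j+|I_1|+|I_2|+|I_3|\}.
\]
If each side has at least $r(B)$ unmatched positions after $I_s$, let $\Phi_B=B\cdot F_{r(B)}$, where $F_{r(B)}$ is evaluated in the variables of the first $r(B)$ such positions on each side.
\end{definition}

The polynomial $B$ determines the sets $M_s$ and $I_s$. Also $r(B)\leq n-j$ whenever $\Phi_B$ is defined.

\begin{proposition}\label{prop:restrict}
The restriction of each $w_U$ is either zero or equal to $\Phi_B$ for a cup polynomial $B$ of some level.
\end{proposition}

\begin{proof}
We remove short faces one at a time. This creates boundary sinks, and a sink on side $s$ will always receive the covector $\pi_s=\det(e_s,e_{s+1},\,\cdot\,)=e_{s+2}^*$. This covector vanishes on all the input vectors of side $s$. Let $K$ be a short face on side $s$.
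\begin{itemize}
\item If $v(K)=0$, an edge pairs $\pi_s$ with a vector of side $s$, and the evaluation is zero.
\item If $v(K)=1$ and the two boundary vertices are sinks, the evaluation is zero because $\pi_s\wedge\pi_s=0$. If they are sources, with variables $x_{s,p}$ and $x_{s,q}$ where $p<q$, then
\[
\det(e_s+x_{s,p}e_{s+1},\ e_s+x_{s,q}e_{s+1},\ \cdot\,)=(x_{s,q}-x_{s,p})\pi_s.
\]
We record this factor and replace the two sources and their common neighbor by one boundary sink.
\item If $v(K)=2$, a source and a sink are adjacent legs of an H. The second term of \eqref{eq:H} pairs their inputs and vanishes. So we may delete the H and exchange the two inputs.
\end{itemize}
These steps keep the web reduced and preserve the order of the surviving sources. The recorded pairs are consecutive among the sources present when they are removed, so they form matchings $M_s$ of the required kind.

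Unless the evaluation is zero, we arrive at a web described by Lemma \ref{lem:classify}. By planarity, the sources on side $s$ consist of an initial segment $I_s$ joined to side $s-1$, then $r$ legs of a honeycomb, and then some number $f_s$ joined to side $s+1$. An edge of the first kind contributes $\pi_{s-1}(e_s+x_{s,p}e_{s+1})=x_{s,p}$, and an edge of the last kind contributes $1$. A honeycomb with boundary sources contributes $F_r$. If the honeycomb instead has $r'$ boundary sinks on each side, then $r=0$ and it contributes $1$. This follows from the last sentence of Lemma \ref{lem:balance} after cyclically permuting the colors. Put $r'=0$ if there is no such honeycomb. In all cases the restriction is $B\cdot F_r$.

It remains to find $r$. Counting sources and sinks on side $s$ gives
\[
n=2|M_s|+|I_s|+r+f_s,\qquad |M_s|=f_{s-1}+r'+|I_{s+1}|.
\]
Set $j_s=|M_s|+|I_s|=\deg B_s$. Eliminating $f_s$ yields
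\[
n=2j_s+j_{s+1}-|I_1|-|I_2|-|I_3|+r-r'.
\]
Since $2j_s+j_{s+1}$ is independent of $s$, the three $j_s$ are equal. Since $rr'=0$, we obtain $r=r(B)$.
\end{proof}

We need one more property of cup polynomials. It follows from the classical uncrossing argument that also underlies positivity for $\mathfrak{sl}_2$ \cite{Rh}.

\begin{lemma}\label{lem:cups}
The cup polynomials are linearly independent. If $B$ is a cup polynomial and $x^A$ is a squarefree monomial in variables not occurring in $B$, then $Bx^A$ is a nonnegative combination of cup polynomials.
\end{lemma}

\begin{proof}
It suffices to treat one side, so we drop $s$. Order monomials lexicographically with later variables larger. The leading monomial of $B$ is supported on $I$ and the right ends of the arcs. Matching parentheses recovers $M$ and $I$ from this set, which gives independence.

Place points $-1,0,\dots,n-1,\infty$ in order on a circle and put $x_{-1}=0$. Give the chord $(p,q)$ with $p<q$ the value $x_q-x_p$, or $1$ if $q=\infty$. Then $Bx^A$ is a product of chords in which each of $0,\dots,n-1$ is used exactly once. The cup polynomials are precisely the noncrossing products of this kind. For $a<b<c<d$ we have $(a,c)(b,d)=(a,b)(c,d)+(a,d)(b,c)$. Both terms on the right have smaller total Euclidean length, so repeated uncrossing terminates.
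\end{proof}

\section{The transition matrix has negative entries}\label{sec:negative}

We now combine the previous two sections. Let $T=1^n2^n3^n$ be the row-filled tableau. For each cup polynomial $B$, let $\gamma_B$ be the sum of $c_{U,T}$ over those $U$ for which $w_U$ restricts to $\Phi_B$. An empty sum is zero. By Proposition \ref{prop:restrict}, restricting \eqref{eq:expand} gives
\begin{equation}\label{eq:master}
\prod_{p=0}^{n-1}(1+x_{1,p}x_{2,p}x_{3,p})=\sum_B\gamma_B\Phi_B.
\end{equation}
The only cup polynomial of level zero is $B=1$, for which $\Phi_1=F_n$. Comparing constant terms gives $\gamma_1=1$. We use \eqref{eq:master} first to find a negative entry and then to find a very large one.

\subsection{A negative entry}

\begin{theorem}\label{thm:negative}
Fix $j\geq9$. There is $\epsilon>0$ such that for all sufficiently large $n$, some $U\in SYT(n,n,n)$ satisfies
\[
c_{U,\,1^n2^n3^n}\leq-\epsilon\, n^{\binom{j-1}{2}}
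\]
or, at least, the sum of the negative entries in the column of $1^n2^n3^n$ satisfies this bound. In particular, that column has a negative entry.
\end{theorem}

\begin{proof}
We prove the bound on the sum by finding a cup polynomial $B$ with $\gamma_B\leq-\epsilon n^{\binom{j-1}{2}}$. All implied constants are independent of $n$.

\emph{Choosing the sites.} Choose a real hive $f$ of size $j$ whose rhombus inequalities are strict and whose values are linearly independent over $\mathbb{Q}$. This is possible because strict hives form a nonempty open set. Its boundary differences $\xi^s_i$ are distinct and sum to zero, but no proper nonempty subset of them sums to zero. Rescale $f$ so that $\sum|\xi^s_i|<1/6$.

For large $n$, the function $\lfloor nf\rfloor$ is an integer hive in which every inequality has slack at least a constant times $n$. Let $P$ be the set of $3j$ sites of $\triangle_n$ attached to this hive by Proposition \ref{prop:LR}. Its positions are
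\begin{equation}\label{eq:positions}
p_{s,i}=n\left(\tfrac13+\xi^s_i\right)+O(1),
\end{equation}
so their distances from one another and from the ends of the sides grow linearly in $n$. The interior values of the hive can be varied independently over intervals whose lengths grow linearly in $n$. By Proposition \ref{prop:LR} and the remark after Definition \ref{def:h}, there is $\epsilon>0$ such that
\begin{equation}\label{eq:big}
h_n(P)\geq2\epsilon\, n^{\binom{j-1}{2}}.
\end{equation}

\emph{Extracting a recursion.} Make the substitution \eqref{eq:steps} in \eqref{eq:master}, and work modulo the squares of the variables $z_{s,q}$. Suppose a cup polynomial $B$ of level $a$ remains nonzero. Then $a\leq j$ by degree. Hence each arc has length less than $2j$ and each $I_s$ lies in $[0,2j)$. For large $n$ the variables $x_{s,p}$ with $p<2j$ become zero, so each $I_s$ is empty. Each arc $\{p<q\}$ must have a site of $P$ in $(p,q]$, and it has only one. Nested arcs would contribute the square of a variable. So every arc is $\{q-1,q\}$ for some $(s,q)\in P$.

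Call $Q\subseteq P$ \emph{balanced} if it has the same number of sites on each side. We have shown that the surviving cup polynomials are
\[
B_Q=\prod_{(s,q)\in Q}(x_{s,q}-x_{s,q-1})
\]
with $Q$ balanced. The polynomial $B_Q$ becomes $z^Q$, and $r(B_Q)=n-|Q|$. Write $\gamma(Q)=\gamma_{B_Q}$.

For $R\subseteq P\setminus Q$, define $R/Q$ by lowering the position of each site of $R$ by twice the number of earlier sites of $Q$ on its side. These are the positions that $R$ occupies in the honeycomb factor of $\Phi_{B_Q}$. So the coefficient of $z^{Q\cup R}$ in $\Phi_{B_Q}$ is $h_{n-|Q|}(R/Q)$. For balanced $A\subseteq P$, the coefficient of $z^A$ on the left of \eqref{eq:master} lies between $0$ and $n^{|A|}$, since each site of $A$ has at most $n$ positions to move to. Therefore
\begin{equation}\label{eq:recursion}
\gamma(A)+\sum_{\substack{Q\subsetneq A\\ Q\text{ balanced}}}\gamma(Q)\,h_{n-|Q|}\bigl((A\setminus Q)/Q\bigr)=O\bigl(n^{|A|}\bigr).
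\end{equation}

\emph{Estimating the terms.} Let $R\subseteq P\setminus Q$ be nonempty with $R\neq P$. By \eqref{eq:positions}, the positions of $R/Q$ sum to $(n-|Q|)(|R|/3+\xi)+O(1)$, where $\xi$ is the sum of the corresponding $\xi^s_i$. We arranged that $0<|\xi|<1/6$. The same applies to every nonempty subset of $R$, so $R/Q$ is $(n-|Q|)$-generic for large $n$. By Lemma \ref{lem:generic}, each factor $h$ in \eqref{eq:recursion} is thus $O(n^{|A|-|Q|})$, except when $A=P$ and $Q=\emptyset$.

Induction on $|A|$ now gives $\gamma(A)=O(n^{|A|})$ for all balanced $A\neq P$. Taking $A=P$ and using $\gamma(\emptyset)=1$, we obtain
\[
\gamma(P)=-h_n(P)+O(n^{3j}).
\]
Since $\binom{j-1}{2}>3j$ for $j\geq9$, the bound \eqref{eq:big} gives $\gamma(P)\leq-\epsilon n^{\binom{j-1}{2}}$ for large $n$.
\end{proof}

\begin{remark}\label{rem:signs}
Suppose we multiply the web and Specht basis vectors by signs so as to make the matrix nonnegative. The diagonal entries force $v_T$ and $w_T$ to receive the same sign. By Theorem \ref{thm:bruhat}, the entries at covers then force all signs to agree, since the Hasse diagram is connected. The matrix is therefore unchanged, so no sign convention avoids Theorem \ref{thm:negative}.
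\end{remark}

\subsection{The size of the extreme entries}

The honeycomb $F_n$ has far larger coefficients than the left side of \eqref{eq:master}, so the other terms must cancel it. We show that terms of low level cannot do this. Terms of high level contain much smaller honeycombs, so one of them must have a very large coefficient.

\begin{theorem}\label{thm:size}
There are constants $0<a<b$ such that for all sufficiently large $n$, the transition matrix for shape $(n,n,n)$ has an entry at most $-e^{an^2}$, an entry at least $e^{an^2}$, and no entry of absolute value greater than $e^{bn^2}$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} Each Specht basis vector is obtained from $v_{T_0}$ by at most $3\binom n2$ simple transpositions. Its image is therefore a sum of $e^{O(n^2)}$ webs, each with $O(n^2)$ vertices and no circles. A bigon or square relation removes at least two vertices, at most doubles the sum of the absolute values of the coefficients, and creates at most two circles. Hence all entries have absolute value $e^{O(n^2)}$.

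\emph{Choosing a size.} Let $L(r)$ be the sum of the absolute values of the coefficients of $F_r$. Counting colorings gives $L(r)\leq6^{r^2}$. For a lower bound, take $j=\lfloor r/20\rfloor$ and let $f$ be $-2$ times the squared distance from a corner of $\triangle_j$. Its boundary differences have absolute value at most $4j$, so Proposition \ref{prop:LR} applies. Adding $0$ or $1$ to each interior value gives $2^{\binom{j-1}{2}}$ hives. So there is $\kappa>0$ with $L(r)\geq e^{2\kappa r^2}$ for all large $r$.

Given a large integer $n_1$, choose $n\in\{0,\dots,n_1\}$ to maximize $L(n)e^{-\kappa n^2}$. Then $6^{n^2}\geq L(n)\geq e^{\kappa n_1^2}$, so $n$ is at least a fixed positive multiple of $n_1$. Maximality also gives
\begin{equation}\label{eq:decay}
L(r)\leq e^{-\kappa jn}L(n)\qquad\text{whenever }0\leq r\leq n-j\text{ and }j\geq0.
\end{equation}
We use \eqref{eq:master} for this $n$.

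\emph{Terms of low level.} Let $|B|\geq1$ be the value of the cup polynomial $B$ at $x_{s,p}=p+1$, and define a norm by $\|\sum a_BB\|=\sum|a_B|\,|B|$. By Lemma \ref{lem:cups}, this is well defined, and $\|Bx^A\|\leq|B|\,n^{|A|}$ when $x^A$ is squarefree and shares no variable with $B$. Put
\[
K_j=\sum_{B\text{ of level }j}|\gamma_B|\,|B|.
\]
Let $L_k$ be the maximum, over $r\leq n$, of the sum of the absolute values of the coefficients of degree $3k$ in $F_r$. Taking the part of \eqref{eq:master} of degree $3j$ gives
\begin{equation}\label{eq:K}
K_j\leq n^{4j}+\sum_{i<j}K_i\,n^{3(j-i)}L_{j-i}.
\end{equation}
By parts (3) and (4) of Lemma \ref{lem:balance}, for $1\leq k\leq n$ we have
\[
L_k\leq n^{3k}\binom{n^2}{k^2}2^{k^2}\leq n^{3k}\left(\frac{2en^2}{k^2}\right)^{k^2}.
\]
Choose $0<\eta<1$ so that $t\log(2e/t^2)\leq\kappa/4$ for $0<t\leq\eta$. For large $n$ and $1\leq k\leq\eta n$, both $n^{4k}$ and $n^{3k}L_k$ are then at most $e^{\kappa kn/2}$. Since $K_0=1$, induction in \eqref{eq:K} gives
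\[
K_j\leq3^je^{\kappa jn/2}\qquad\text{for }j\leq\eta n.
\]

\emph{Terms of high level.} A cup polynomial of level $j$ has at most $8^j$ monomials, each with coefficient $\pm1$. Solving \eqref{eq:master} for $F_n$ and using \eqref{eq:decay}, we find
\[
1\leq\frac{2^n}{L(n)}+\sum_{j=1}^n8^jK_je^{-\kappa jn}.
\]
The first term tends to zero, as does the sum over $j\leq\eta n$. So some $j>\eta n$ has $K_j\geq e^{\kappa\eta n^2}/(2n\,8^n)$. On the other hand, $|B|\leq n^{3n}$ and there are at most $27^n$ tableaux, so $K_j\leq n^{3n}27^n\max_U|c_{U,T}|$. Hence there is a constant $a'>0$ such that, for every large $n_1$, the matrix for some $n\leq n_1$ has an entry of absolute value at least $e^{a'n_1^2}$.

\emph{Obtaining both signs.} By Theorem \ref{thm:negative}, we may fix $n_0$ whose matrix has an entry at most $-1$. By \eqref{eq:concat}, we can multiply our large entry either by this entry or by a diagonal $1$, and then pad with diagonal entries. Both results are entries of the matrix for $n_0+n_1$. They have opposite signs and absolute values at least $e^{a'n_1^2}$. Since $n_1$ is any large integer, this proves the theorem.
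\end{proof}

We close with two questions. Our argument gives no small counterexample to positivity, and the evidence reported in \cite{Rh} suggests that the smallest cases are nonnegative.

\begin{question}
What is the least $n$ for which some $c_{U,T}$ is negative?
\end{question}

Theorem \ref{thm:bruhat} accounts for every zero that can be forced by a partial order, but there are other zeros. For instance, $123123<112323$, and a direct computation gives $c_{123123,\,112323}=0$.

\begin{question}
For which pairs $U<T$ is $c_{U,T}=0$?
\end{question}

\end{document}
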